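\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Algebraicity of Lagrangian singularities]{Topological algebraicity of Lagrangian and Legendrian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real or complex analytic Lagrangian, Legendrian or isotropic germ is ambiently homeomorphic to an algebraic germ of the same kind defined over a number field. The singularities are arbitrary.
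\end{abstract}

\maketitle

Whitney found analytic singularities that are not analytically equivalent to algebraic ones \cite{Wh}. Mostowski proved that topology does not see this phenomenon: every analytic set germ is ambiently homeomorphic to an algebraic one \cite{Mo}. Bilski, Parusi\'nski and Rond obtained the same result for function germs \cite{BPR}, and Rond showed that the coefficients can be taken to be algebraic numbers \cite{Ro}. See \cite{Pa} for a survey.

Many singular sets come with a differential equation. Characteristic varieties of holonomic systems are Lagrangian, and the varieties lying above wave fronts are Legendrian \cite{Arn,Gi}. One may ask whether analytic Lagrangian singularities have more topological types than algebraic Lagrangian singularities. The results above do not decide this, because the algebraic model they produce has no reason to be Lagrangian. Nor can one just add this condition to the equations that are approximated in their proofs, since algebraic approximation fails for differential equations, already for $y'=y$, $y(0)=1$. To our knowledge the question has not been settled before. We settle it in all dimensions.

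Let $\K=\R$ or $\C$. We give $\K^{2n}$ the symplectic form $\omega=\sum dx_i\wedge dp_i$, and $\K^{2n+1}$ the contact form $\alpha=dz-\sum p_i\,dx_i$. An analytic subset of either space is \emph{isotropic} if the corresponding form vanishes on every analytic submanifold contained in it. The Lagrangian and the Legendrian sets are the isotropic sets of pure dimension $n$.

\begin{thm}\label{main}
Let $m=2n$ or $2n+1$, and let $(X,0)\subset(\K^m,0)$ be an isotropic analytic germ. There is a homeomorphism $h:(\K^m,0)\to(\K^m,0)$ such that $h(X)$ is the germ of an algebraic set $X'\subset\K^m$ with the following properties:
\begin{enumerate}
\item[i)] $X'$ is isotropic,
\item[ii)] $X'$ is defined over $\Qb\cap\K$.
\end{enumerate}
In particular, a Lagrangian (resp.\ Legendrian) germ is topologically equivalent to an algebraic Lagrangian (resp.\ Legendrian) germ defined over a number field.
\end{thm}

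The reason is that the differential condition is controlled by an algebraic one. In suitable coordinates a complex Legendrian germ is the closure $L(F)$ of the set of $1$-jets of the roots of a polynomial $F(x,z)$, monic in $z$, whose roots have bounded differentials. We call such a polynomial a \emph{front}. The projection $\pr$ which forgets $z$ maps $L(F)$ onto a Lagrangian set $\Lambda(F)$. Zariski equisingularity is a condition on iterated discriminants, and it involves no derivatives of the coefficients of $F$. Nevertheless it controls the embedded topology of $L(F)$ and of $\Lambda(F)$. The precise definitions are given at the end of the introduction.

\begin{thm}\label{triv}
Let $F_0,\dots,F_{n+1}$ be a Zariski equisingular system with parameter $\la$, and put $F^\la=F_{n+1}(\la,\cdot)$. If $F^0$ is a front, then every $F^\la$ is a front. Moreover there are a neighborhood $B$ of $0\in\C^n$ and isotopies
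$$\psi_\la:B\to\psi_\la(B)\subset\C^n,$$
$$h_\la:B\times\C^{n+1}\to\psi_\la(B)\times\C^{n+1},\qquad h'_\la:B\times\C^{n}\to\psi_\la(B)\times\C^{n},$$
through homeomorphisms, $\la\in[0,1]$, starting at the identity, such that
\begin{enumerate}
\item[i)] $\psi_\la(0)=0$, and $h_\la$, $h'_\la$ lie over $\psi_\la$,
\item[ii)] over these open sets $h_\la(L(F^0))=L(F^\la)$ and $h'_\la(\Lambda(F^0))=\Lambda(F^\la)$, and $h'_\la\circ\pr=\pr\circ h_\la$ on $L(F^0)$,
\item[iii)] if a holomorphic function $g$ divides $F_n$, then $g(\la,\psi_\la(x))=0$ if and only if $g(0,x)=0$,
\item[iv)] the isotopies commute with complex conjugation if the $F_i$ are real.
\end{enumerate}
\end{thm}

For the hypersurfaces $\{F^\la=0\}$ themselves, topological triviality is a theorem of Varchenko \cite{Va}, refined by Parusi\'nski and P\u{a}unescu \cite{PP}. Their trivializations are not differentiable, so they do not act on jets. We prove instead that the jets of the roots remain bounded and that they neither collide nor split during the deformation. The tools are Zariski's equimultiplicity theorem \cite{Za} and a way of moving arcs which is a simple case of the arc-wise analytic triviality of \cite{PP}. We include proofs of both. Theorem \ref{main} then follows by applying to the front the deformation of \cite{Mo,BPR,Ro}, and by a contact version of the Artin--Mazur argument of \cite{AM,BK}.

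Section 1 contains an isotopy extension theorem for families of finite sets. Theorem \ref{triv} is proved in Section 2, and Theorem \ref{main} in Section 3.

\begin{rem}
The homeomorphism of Theorem \ref{main} cannot always be analytic. Indeed every germ in $\K^n$ becomes isotropic when it is placed in $\{p=0\}$, and this applies to Whitney's example.
\end{rem}

\begin{rem}
Theorem \ref{main} concerns the embedded topological type. We do not know whether, for $\K=\R$, the map $h$ can be chosen to be a uniform limit of symplectic or contact diffeomorphisms.
\end{rem}

\noindent\textbf{Notation and terminology.} We assume $n\geq1$. The rings of convergent and of algebraic power series are $\K\{x\}$ and $\K\langle x\rangle$. A germ is \emph{Nash} if it is defined by algebraic power series. An \emph{arc} is a holomorphic map germ defined on $(\C,0)$. We write $\Sym^dE$ for the space of unordered $d$-tuples of points of $E$.

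We use the following standard fact several times.
\begin{quote}
$(*)$ If a holomorphic form $\beta$ vanishes on the regular part of a complex analytic set $Y$, then $f^*\beta=0$ for every holomorphic map $f$ from a manifold to $Y$.
\end{quote}
Indeed $\beta$ pulls back to zero on a resolution of $Y$. The fiber product of the resolution with $f$ maps onto the source of $f$, so Sard's theorem shows that $f^*\beta$ vanishes on a dense set.

Let $U\subset\C^l$ be a domain and let $F\in\mathcal O(U)[z]$ be monic of degree $d$, with discriminant not identically zero. Off the discriminant, $F$ has local holomorphic roots $z_1,\dots,z_d$. We say that $F$ is a \emph{front} if the $dz_k$ are bounded near every point of $U$. By Riemann's extension theorem, this means that the coefficients of
\begin{equation}\label{chow}
G(u_0,u,T)=\prod_{k=1}^d\,(T-u_0z_k-u\cdot dz_k),\qquad u\in\C^l,
\end{equation}
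extend holomorphically to $U$. Then $G$ is a product of linear factors at every point of $U$, and the tuple of the $(dz_k,z_k)$ extends to a continuous map $U\to\Sym^d(\C^l\times\C)$. The points of these tuples form an analytic set $L(F)\subset U\times\C^l\times\C$. It is the closure of the graphs of the $(dz_k,z_k)$, so it is Legendrian, and it is finite and open over $U$. We set $\Lambda(F)=\pr(L(F))$.

Put $x_0=\la$ and $x_{n+1}=z$. Let $D_0,\dots,D_n\subset\C$ be open discs centered at $0$, with $[0,1]\subset D_0$, and let $U_i=D_0\times\dots\times D_i$. A \emph{Zariski equisingular system} consists of $F_0=1$ and of monic polynomials $F_i\in\mathcal O(U_{i-1})[x_i]$ of degree $d_i\geq1$, for $1\leq i\leq n+1$, such that:
\begin{enumerate}
\item[(Z1)] $F_i(\la,0,\dots,0,x_i)=x_i^{d_i}$, and for $i\leq n$ all the roots of $F_i$ lie in $D_i$;
\item[(Z2)] for $0\leq i\leq n$, the number of distinct roots of $F_{i+1}$ is constant on $U_i\setminus\{F_i=0\}$; for $i=n$ this number is $d_{n+1}$.
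\end{enumerate}

\section{An isotopy result}

Let $B$ be a locally compact, second countable Hausdorff space and let $E$ be a Euclidean space. A \emph{fiberwise isotopy} is a homeomorphism of $B\times[0,1]\times E$ of the form $(b,\la,y)\mapsto(b,\la,h_{b,\la}(y))$, with $h_{b,0}=\mathrm{id}$. It is \emph{supported in} $\Omega\subset B\times E$ if $h_{b,\la}(y)=y$ whenever $(b,y)\notin\Omega$.

The next statement is in the spirit of Siebenmann's isotopy extension theorems \cite{Si}. Points may collide when $b$ varies, and no estimate on their mutual distances is assumed.

\begin{thm}\label{iso}
Let $C:B\times[0,1]\to\Sym^dE$ be continuous. Assume that, for each $b$, the number of distinct points of $C(b,\la)$ does not depend on $\la$. Let $\Omega\subset B\times E$ be an open set containing $\{b\}\times C(b,\la)$ for all $b$ and $\la$. Then there is a fiberwise isotopy supported in $\Omega$ such that
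$$h_{b,\la}(C(b,0))=C(b,\la).$$
If an involution acts on $B$, and on $E$ by a linear isometry, in such a way that $C$ is equivariant and $\Omega$ is invariant, then $h$ can be chosen equivariant.
\end{thm}

\begin{proof}
We first check that the problem is local on $B$, by the usual argument for the homotopy invariance of bundles. Suppose that solutions $h^\nu$ are given over open sets $B_\nu$, $\nu\geq1$, which cover $B$. Take a locally finite partition of unity $(\chi_\nu)$ subordinate to this cover. Put $s_0=0$, $s_\nu=\chi_1+\dots+\chi_\nu$, and
$$k^\nu_{b,\la}=h^\nu_{b,\la s_\nu(b)}\circ\big(h^\nu_{b,\la s_{\nu-1}(b)}\big)^{-1}.$$
This is the identity where $\chi_\nu=0$, so it extends to all $b\in B$. The locally finite composition $\cdots\circ k^2\circ k^1$ is a solution over $B$. In the equivariant case we use invariant $B_\nu$ and $\chi_\nu$.

So we work near a point $b_0$. If $b_0$ is not fixed by the involution, it is enough to find a solution near $b_0$ without equivariance and to transport it by symmetry. Since isotopies can be concatenated, we may also replace $[0,1]$ by a small interval $J$ around a given $\la_0$ when convenient. We argue by induction on $d$.

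Let $d=1$. Choose a Lipschitz function $\chi$ on $E$, radial around $C(b_0,\la_0)$, equal to $1$ near this point and with small support. Let $\la_1$ be the initial point of $J$. The maps
$$y\longmapsto y+\chi(y)\big(C(b,\la)-C(b,\la_1)\big)$$
differ from the identity by a contraction when $b$ is close to $b_0$ and $J$ is small. They give a solution.

Let $d\geq2$. Let $B'$ be the closed set of those $b$ for which $C(b,\la)$ consists of a single point. If $b_0\notin B'$, choose small disjoint balls of equal radius around the points of $C(b_0,\la_0)$. Near $(b_0,\la_0)$ each ball contains a continuous subtuple of $C$ of length less than $d$. The number of distinct points of each subtuple is lower semicontinuous in $\la$, and the sum of these numbers is constant. So each of them is constant on $J$. We apply the induction hypothesis in each ball. If the involution exchanges two balls, we apply it in one of them and use symmetry. This proves the theorem for this value of $d$ whenever $B'$ is empty.

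Finally let $b_0\in B'$. For $b$ near $b_0$, the barycenter $c(b,\la)$ of $C(b,\la)$ satisfies $(b,c(b,\la))\in\Omega$ for all $\la$. The case $d=1$ gives a fiberwise isotopy $k$ which follows $c$. We replace $C(b,\la)$ by $k_{b,\la}^{-1}(C(b,\la))$. For $b\in B'$ this tuple is now concentrated at $c(b,0)$ for all $\la$. Let $\rho(b)$ be the largest distance from $c(b,0)$ to a point of one of the $C(b,\la)$, $\la\in[0,1]$. The function $\rho$ is continuous and its zero set is $B'$. Over $B\setminus B'$ we apply the case already proved, with the open set
$$\Omega\cap\{(b,y):|y-c(b,0)|<2\rho(b)\}.$$
The resulting homeomorphisms and their inverses move points by at most $4\rho(b)$. Hence they extend continuously by the identity over $B'$. Composing with $k$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{triv}}

We say that a germ $f(t,r)$, with $r$ a single variable, is \emph{monomial} if it is zero or of the form $r^e\cdot(\text{unit})$, $e\geq0$. We begin with the classical Puiseux theorem with parameters.

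\begin{lem}\label{puiseux}
Let $f(t,s,y)$ be a monic polynomial in $y$ with coefficients holomorphic near $(t_0,0)$. Assume that its number of distinct roots is constant on $\{s\neq0\}$. Then for some $N\geq1$
$$f(t,r^N,y)=\prod_k(y-\xi_k(t,r)),$$
where the $\xi_k$ are holomorphic and all the differences $\xi_k-\xi_l$ are monomial.
\end{lem}

\begin{proof}
The distinct roots form a finite covering of the product of a ball and a punctured disc. It becomes trivial after a substitution $s=r^N$. The roots are bounded, so they extend across $r=0$. A nonzero difference vanishes only on $\{r=0\}$, so it is monomial.
\end{proof}

If $\zeta$ is a primitive $N$-th root of unity, then $\xi_k(t,\zeta r)$ is again one of the roots. Therefore the number
\begin{equation}\label{low}
\min\big(N,\ord_r(\xi_k(t,r)-\xi_k(t,0))\big)=\min\big(N,\ord_r(\xi_k(t,r)-\xi_k(t,\zeta r))\big)
\end{equation}
is independent of $t$ near $t_0$.

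The \emph{level} of a point $P\in U_i$ is the largest $j\leq i$ such that $F_j(P)\neq0$. The next lemma is essentially due to Zariski \cite{Za}.

\begin{lem}\label{levels}
Let $0\leq i\leq n$, let $P\in U_i$ have level $j$, and put $t=(x_0,\dots,x_j)$. Near $P$ the following holds:
\begin{enumerate}
\item[a)] the set $S$ of points of level $j$ is the graph of a holomorphic map $t\mapsto\sigma(t)\in\C^{i-j}$,
\item[b)] the order in $y$ of $F_i(t,\sigma(t)+y)$ is independent of $t$,
\item[c)] the number of distinct roots of $F_{i+1}$ is constant on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_0$ be the value of $t$ at $P$. Assume first that a) and b) hold, and let $e$ be the order in b). If $v\in\C^{i-j}$ is not a zero of the initial form at $t_0$, then
\begin{equation}\label{line}
F_i(t,\sigma(t)+sv)=s^e\cdot(\text{unit})\quad\text{near }(t_0,0).
\end{equation}
By (Z2), Lemma \ref{puiseux} applies to $F_{i+1}(t,\sigma(t)+sv,x_{i+1})$. The differences of its roots are monomial, so their vanishing at $r=0$ does not depend on $t$. This gives c).

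We prove a) and b) by induction on $i$. They are trivial if $j=i$. Let $j<i$, and let $S'$, the graph of $\sigma'$, be the level set through the projection of $P$ to $U_{i-1}$. Near $P$ the set $S$ is the zero set of $F_i$ above $S'$. By c) for $i-1$, it is the graph of one holomorphic root $\sigma_i(t)$. This is a).

Choose $v$ satisfying \eqref{line} for $F_{i-1}$ and $\sigma'$, and let $\xi_k(t,r)$ be the roots of $F_i(t,\sigma'(t)+r^Nv,x_i)$. Restricting to a general line $y_i=cs$, we see that the order of
$$(s,y_i)\longmapsto F_i(t,\sigma'(t)+sv,\sigma_i(t)+y_i)$$
at the origin is
$$\frac1N\sum_k\min\big(N,\ord_r(\xi_k(t,r)-\sigma_i(t))\big).$$
For each $k$, the function $\xi_k(t,0)-\sigma_i(t)$ vanishes either identically or nowhere near $t_0$. So by \eqref{low} this order is independent of $t$. It is at least the order $e$ of $F_i(t_0,\sigma(t_0)+y)$.

Let $H_l(t,y)$ be the homogeneous part of degree $l$ in $y$ of $F_i(t,\sigma(t)+y)$. We have shown that $H_l(t,sv,y_i)=0$ for $l<e$ and $t$ near $t_0$. By analytic continuation this holds for $t$ in a ball independent of $v$. The allowed vectors $v$ are dense, so $H_l\equiv0$ for $l<e$. Since $H_e(t_0,\cdot)\neq0$, we obtain b).
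\end{proof}

\begin{lem}\label{arcs}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be an arc in $U_n$. There are $N\geq1$ and a holomorphic germ $\Gamma:(\C^2,0)\to U_n$ with
$$\Gamma(0,r)=\gamma(r^N),\qquad\Gamma_0(u,r)=\gamma_0(r^N)+u,$$
such that the roots of $F_{n+1}(\Gamma(u,r),z)$ are holomorphic and have monomial differences.
\end{lem}

\begin{proof}
We construct $\Gamma_0,\dots,\Gamma_i$ by induction, so that $F_0,\dots,F_i$ become monomial after substitution. Once this is done for $i$, the level of $(\Gamma_0,\dots,\Gamma_i)$ is constant on the connected set $\{r\neq0\}$. By Lemmas \ref{levels} c) and \ref{puiseux}, after replacing $r$ by a power, the roots $\xi_k(u,r)$ of $F_{i+1}$ are holomorphic with monomial differences. For $i=n$ this is the claim.

For $i<n$, put $y(r)=\gamma_{i+1}(r^N)$ and $e_l=\ord_r(y(r)-\xi_l(0,r))$. Choose $k$ with $e_k$ maximal, possibly infinite, and set
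$$\Gamma_{i+1}(u,r)=y(r)+\xi_k(u,r)-\xi_k(0,r).$$
Then $\Gamma_{i+1}-\xi_k$ does not depend on $u$, so it is monomial. Let $\xi_l\neq\xi_k$. The order of $\xi_k-\xi_l$ is finite, and it is at least $\min(e_k,e_l)=e_l$. Hence
$$\Gamma_{i+1}-\xi_l=\big(y-\xi_k(0,\cdot)\big)+(\xi_k-\xi_l)$$
is divisible by $r^{e_l}$. At $u=0$ its order is exactly $e_l$, so it is monomial. Thus $F_{i+1}$ becomes monomial.
\end{proof}

From now on $F=F_{n+1}$, and $F^0$ is assumed to be a front.

\begin{prop}\label{bounded}
The polynomial $F$ is a front on $U_n$, that is, with respect to all the variables $(\la,x)$.
\end{prop}

\begin{proof}
Let $S=\{F_n=0,\ F_{n-1}\neq0\}$, and put $t=(x_0,\dots,x_{n-1})$. Near a point of $S$ the zero set of $F_n$ is a graph $x_n=\sigma(t)$. By Lemma \ref{puiseux} the roots of $F$ are
$$z_k=\sum_{l\geq0}c_{k,l}(t)r^l,\qquad r^N=x_n-\sigma(t).$$
Call the point $(t,\sigma(t))$ \emph{good} if the $\partial z_k/\partial x_n$ are bounded near it on the line where $t$ is fixed. This means that $c_{k,l}(t)=0$ for all $k$ and $0<l<N$. By \eqref{low}, the good points form an open and closed subset of $S$.

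By (Z1) and (Z2), $S$ is a finite covering of the connected set $U_{n-1}\setminus\{F_{n-1}=0\}$, which meets $\{\la=0\}$. So each component of $S$ contains a point with $\la=0$. Such a point is good because $F^0$ is a front. Hence all the points of $S$ are good, and $c_{k,l}\equiv0$ for $0<l<N$. It follows that $\partial z_k/\partial x_n$ and
$$\frac{\partial z_k}{\partial x_a}=\sum_l\frac{\partial c_{k,l}}{\partial x_a}r^l-\frac{\partial\sigma}{\partial x_a}\frac{\partial z_k}{\partial x_n},\qquad 0\leq a<n,$$
are bounded near every point of $S$. So the coefficients of \eqref{chow} are holomorphic outside $\{F_n=F_{n-1}=0\}$. This set has codimension at least two, since $F_n$ is monic in $x_n$. Therefore they extend to $U_n$.
\end{proof}

Let $\cL=L(F)$. We write a point of $\cL$ above $(\la,x)$ as $(\theta,z)$, where $\theta=q\,d\la+p\cdot dx$. Every $F^\la$ is now a front. The tuple defining $L(F^\la)$ at $x$ is obtained from the one defining $\cL$ at $(\la,x)$ by forgetting $q$. Indeed both are continuous in $x$, and they agree where $F_n\neq0$.

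The chain rule remains valid inside the discriminant, in the following form.

\begin{lem}\label{chain}
Let $\gamma$ be an arc in $U_n$ and let $(\theta,z)$ be a point of $\cL$ above $\gamma(0)$. Assume that the roots of $F(\gamma(u),\cdot)$ close to $z$ are all equal to one holomorphic function $f(u)$. Then $f'(0)=\theta(\gamma'(0))$.
\end{lem}

\begin{proof}
As $\cL$ is finite and open over $U_n$, some arc $v\mapsto\gamma(v^M)$ has a lift $(\theta(v),f(v^M))$ to $\cL$ through the given point. By $(*)$ the contact form vanishes on this lift. So $f'(v^M)=\theta(v)(\gamma'(v^M))$ for $v\neq0$, and we let $v$ tend to $0$.
\end{proof}

\begin{prop}\label{nosplit}
The number of points of $L(F^\la)$ above $x$, as a function of $(\la,x)$, is locally constant on each level set of $U_n$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{levels} with $i=n$. If $j=n$ the roots of $F$ are simple and there is nothing to prove. Let $j<n$. The tuples vary continuously, so we must show that a point above $P$ does not split into several points above nearby points of $S$.

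Take $v\in\C^{n-j}$ satisfying \eqref{line}, and view it as a vector of $\C^n$ whose first $j$ coordinates are zero. Let $z_k(t,r)$ be the roots of $F$ at $(t,\sigma(t)+sv)$, with $s=r^N$. For $r\neq0$ they are simple, and $\partial z_k/\partial s$ is the value of $p\cdot v$ at the corresponding point of $\cL$. So the tuple of the pairs $(p\cdot v,z)$ above $(t,\sigma(t))$ is
$$\Big(\lim_{r\to0}\frac{\partial z_k}{\partial s}(t,r),\ z_k(t,0)\Big)_k.$$
Two indices $k,l$ give the same pair if and only if $\ord_r(z_k-z_l)>N$. Since $z_k-z_l$ is monomial, this does not depend on $t$. Thus the pairs $(p\cdot v,z)$ do not split along $S$ near $P$.

We apply this to a basis of $\C^{n-j}$ made of such vectors $v$. Let $(\theta,z)$ and $(\theta',z')$ be points of $\cL$ above one point of $S$ close to $P$. Assume that $(p,z)$ and $(p',z')$ are close to the same point above $P$. Then $z=z'$, and $\theta-\theta'$ vanishes on $\{0\}\times\C^{n-j}$. By Lemma \ref{levels} c), we may apply Lemma \ref{chain} to arcs in $S$. It shows that $\theta$ and $\theta'$ also agree on the tangent space of $S$. As $S$ is a graph over $t$, we get $\theta=\theta'$.
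\end{proof}

For the Lagrangian sets we must also exclude new double points.

\begin{prop}\label{inj}
There is a neighborhood of $0\in\C^n$ above which $\pr:L(F^\la)\to\Lambda(F^\la)$ is injective for all $\la\in[0,1]$.
\end{prop}

\begin{proof}
Assume the contrary. The pairs of points of $\cL$ with the same $(\la,x)$ and the same $p$ form an analytic set which is proper over $U_n$. By compactness and curve selection, there is an arc $\gamma$ with $\gamma(0)=(\la_0,0)$ having two lifts $(\theta,z)$ and $(\theta',z')$ to $\cL$ such that $p\equiv p'$ and $z\not\equiv z'$.

Take $\Gamma$ as in Lemma \ref{arcs}. There is a difference $w(u,r)$ of two roots with $w(0,r)=(z-z')(r^N)$. By (Z1) we have $w(0,0)=0$, so $w=r^e\cdot(\text{unit})$ with $e\geq1$. Now $\theta-\theta'=(q-q')\,d\la$. At $u=0$ and $r\neq0$, Lemma \ref{chain} gives
$$\frac{\partial w}{\partial u}=q-q',\qquad\frac{\partial w}{\partial r}=(q-q')\frac{\partial\Gamma_0}{\partial r}.$$
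Hence, on $\{u=0\}$,
$$\frac1w\frac{\partial w}{\partial r}=\frac{\partial\Gamma_0}{\partial r}\cdot\frac1w\frac{\partial w}{\partial u}.$$
The right side is holomorphic at $r=0$, while the left side has a pole with residue $e$. This is a contradiction.
\end{proof}

We can now prove Theorem \ref{triv}. We first construct, by induction on $i$, an isotopy $\psi^i_\la$ of $D_1\times\dots\times D_i$ which fixes the origin and carries the zero set of $F_k(0,\cdot)$ onto that of $F_k(\la,\cdot)$ for $k\leq i$. For $i=0$ there is nothing to do.

Given $\psi^i$ with $i<n$, the level is constant along each path $\la\mapsto(\la,\psi^i_\la(b))$. By Lemma \ref{levels} c), so is the number of distinct roots of $F_{i+1}$. Apply Theorem \ref{iso} to the tuple of these roots, with $E=\C$ and $\Omega=D_1\times\dots\times D_{i+1}$. We obtain maps $h_{b,\la}$, and we put
$$\psi^{i+1}_\la(b,y)=(\psi^i_\la(b),h_{b,\la}(y)).$$
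This isotopy fixes the origin by (Z1).

Let $\psi=\psi^n$. By Proposition \ref{nosplit}, the number of points of $L(F^\la)$ above $\psi_\la(x)$ does not depend on $\la$. By Proposition \ref{inj}, the same holds for $\Lambda(F^\la)$ when $x$ is in a small ball $B$. Theorem \ref{iso}, with $E=\C^{n+1}$ and with $E=\C^n$, gives $h_\la$ and $h'_\la$. For $\xi\in L(F^0)$, the paths $h'_\la(\pr\xi)$ and $\pr(h_\la\xi)$ start at the same point and run in a finite set whose points never collide. So they are equal. This proves i) and ii).

Suppose that $F_n=gg'$. In the notation of Lemma \ref{levels}, the orders in $y$ of $g(t,\sigma(t)+y)$ and $g'(t,\sigma(t)+y)$ are upper semicontinuous in $t$, and their sum is constant. So they are locally constant on the level sets, which gives iii). Finally iv) follows from the equivariant form of Theorem \ref{iso}. \qed

\section{Proof of Theorem \ref{main}}

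If $\K=\R$ we replace $X$ by its complexification. It is isotropic, because each of its irreducible components contains, arbitrarily close to $0$, a real submanifold of $X$ whose real dimension is the complex dimension of the component. In this case all the sets below are invariant under conjugation and all the maps commute with it. We pass to real points at the end.

We first place the germ inside the Legendrian set of a front. The constructions in the next lemma are classical; compare \cite{Arn,Gi}.

\begin{lem}\label{front}
\begin{enumerate}
\item[a)] Every isotropic germ in $(\C^{2n},0)$ is the image under $\pr$ of an isotropic germ in $(\C^{2n+1},0)$.
\item[b)] Let $Z\subset(\C^{2n+1},0)$ be isotropic. After a linear symplectic change of $(x,p)$, lifted to a contact transformation, there is a front $F\in\K\{x\}[z]$ such that $Z\subset L(F)$ and the origin is the only point of $L(F)$ above $x=0$.
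\end{enumerate}
\end{lem}

\begin{proof}
a) Let $\rho$ be a resolution of the germ and let $D=\rho^{-1}(0)$. The form $\rho^*(p\cdot dx)$ is closed, and its local primitives are locally constant on $D$. Those which vanish on $D$ glue to a holomorphic function $z$ near the compact set $D$. By Remmert's theorem the image of $(\rho,z)$ is analytic, and it has the required properties. If $\K=\R$ we add its conjugate.

b) The $z$-axis is not isotropic, so $\pr$ is finite on $Z$. The germ $\pr(Z)$ is isotropic, so its tangent cone has dimension at most $n$. The symplectic group acts transitively on $\mathbb P^{2n-1}$. By a dimension count, a general translate of $\{x=0\}$ meets this cone only at $0$. The translate can be taken real, since real symplectic matrices are Zariski dense. A linear symplectic map changes $p\cdot dx$ by the differential of a quadratic form, so it lifts to a transformation preserving $\alpha$. Thus we may assume that $Z$ is finite over the $x$-space.

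Let $Y$ be the image in the $(x,z)$-space of an irreducible component of $Z$. The closure of
$$\{(x,p,z):(x,z)\in Y_{\rm reg},\ (dz-p\cdot dx)|_{T_{(x,z)}Y}=0\}$$
is an affine chart of the projectivized conormal variety of $Y$. It is therefore analytic and Legendrian. It contains the general point of the component, hence the whole component. So $Z$ lies in a Legendrian germ $L$.

After a second change of coordinates of the same kind, $L$ is finite over the $x$-space. Over a general point its sheets are the graphs of $(dz_k,z_k)$, for distinct holomorphic germs $z_k$. Then $F=\prod(z-z_k)$ is a front and $L=L(F)$.
\end{proof}

We may therefore assume that $Z\subset L(F)$ and that $X=Z$ or $X=\pr(Z)$. Let $Z_k$ be the union of the $k$-dimensional components of $Z$, and let $Y_k$ be its image in the $x$-space. Then $Z_k$ is a union of irreducible components of the $k$-dimensional germ
$$W_k=L(F)\cap\{x\in Y_k\}.$$
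Choose finitely many nonzero $g_\mu\in\K\{x\}$ such that each nonempty $Y_k$ is the zero set of a subfamily, the empty subfamily if $k=n$.

We now follow \cite{Mo,BPR,Ro} to deform $F$. We use the nested Artin--P\l oski theorem.

\begin{thm}[\cite{BPR}]\label{nested}
Let $f(x,y)\in\K\langle x\rangle[y]^l$ and let $y(x)$ be a convergent solution of $f=0$. Assume that $y_i(x)$ depends only on $x_1,\dots,x_{\kappa(i)}$, with $\kappa$ nondecreasing. Then there are new variables $w$, a nondecreasing function $\tau$, series $w_a(x)\in\K\{x\}$ vanishing at $0$, and series
$$y_i(x,w)\in\K\langle x_1,\dots,x_{\kappa(i)},w_1,\dots,w_{\tau(i)}\rangle$$
such that $f(x,y(x,w))=0$, $y(x)=y(x,w(x))$, and $w_1(x),\dots,w_{\tau(i)}(x)$ depend only on $x_1,\dots,x_{\kappa(i)}$.
\end{thm}

For a monic polynomial with roots $\xi_1,\dots,\xi_d$, put
$$\Delta_e=\sum_{|I|=e}\ \prod_{a<b\in I}(\xi_a-\xi_b)^2.$$
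These are polynomials in the coefficients. There are exactly $e$ distinct roots if and only if $\Delta_e\neq0$ and $\Delta_{e'}=0$ for all $e'>e$.

Set $f_{n+1}=F$. Suppose that $f_{i+1}\in\K\{x_1,\dots,x_i\}[x_{i+1}]$ has been constructed, where $1\leq i\leq n$. Let $e_i$ be the largest index with $\Delta_{e_i}(f_{i+1})\not\equiv0$; in particular $e_n=\deg F$. Put $R_n=x_n\prod g_\mu$, and $R_i=x_i$ for $i<n$. After a general linear change of $x_1,\dots,x_i$, Weierstrass preparation gives
\begin{equation}\label{tower}
R_i\,\Delta_{e_i}(f_{i+1})=u_if_i,\qquad\Delta_e(f_{i+1})=0\quad(e>e_i),
\end{equation}
where $u_i\in\K\{x_1,\dots,x_i\}$ is a unit and $f_i$ is a Weierstrass polynomial of positive degree in $x_i$. The last polynomial $f_1$ is a power of $x_1$. The linear changes of $x$ are harmless, since they extend to linear maps preserving $p\cdot dx$.

We regard \eqref{tower} as a polynomial system. Its unknowns are the $g_\mu$, the $u_i$, and the nonleading coefficients of $f_2,\dots,f_{n+1}$. We apply Theorem \ref{nested} and substitute $w=(1-\la)w(x)$, for $|\la|<2$. We obtain functions $g_\mu(\la,x)$, $u_i(\la,x)$ and polynomials $F_i$, with $F_1=f_1$. They satisfy \eqref{tower} and depend on the same variables $x_a$ as before. The values at $x=0$ of all the unknowns are unchanged. So the $u_i$ do not vanish on a small polydisc, and (Z2) follows from \eqref{tower}. Choosing the radii of $D_n,D_{n-1},\dots,D_1$ successively small, we also get (Z1). Thus the $F_i$ form a Zariski equisingular system, and the $g_\mu$ divide $F_n$. At $\la=0$ we recover the given data. At $\la=1$ all the series are algebraic.

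We apply Theorem \ref{triv}. The coefficients of the polynomial \eqref{chow} of $F^1$ are holomorphic and algebraic over $\K(x)$, so $L(F^1)$ is Nash. It has a single point $(p^0,0)$ above $x=0$. The contact transformation
$$(x,p,z)\longmapsto(x,p-p^0,z-p^0\cdot x)$$
moves this point to the origin.

By Theorem \ref{triv} iii), $h_1(W_k)$ is cut out in $L(F^1)$ by some of the $g_\mu(1,x)$, so it is Nash. A homeomorphism of complex analytic sets maps irreducible components onto irreducible components \cite[Lemma A8]{GL}. The analytic irreducible components of a Nash germ are Nash, a standard consequence of Artin approximation \cite{Art}. Hence the $h_1(Z_k)$ are Nash, and so is $h_1(Z)\subset L(F^1)$. Moreover $h'_1(\pr Z)=\pr(h_1(Z))$. We are reduced to the situation of the next proposition.

\begin{prop}\label{alg}
Let $F\in\K\langle x\rangle[z]$ be a front such that the origin is the only point of $L(F)$ above $x=0$. Let $Z\subset L(F)$ be a Nash germ defined over $\K$. There are $\K$-analytic automorphisms of $(\C^{2n+1},0)$ and $(\C^{2n},0)$ which map $Z$ and $\pr(Z)$ onto germs of isotropic algebraic sets defined over $\K$.
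\end{prop}

\begin{proof}
The polynomial $G$ of \eqref{chow} has coefficients in $\K\langle x\rangle$. It provides Weierstrass polynomials in $z$ and in each $p_i$ which vanish on $L(F)$. Dividing by them, we may define $Z$ inside $L(F)$ by elements of $\K\langle x\rangle[p,z]$.

The ring $\K\langle x\rangle$ is the henselization of $\K[x]$ at the origin. So there are a smooth irreducible affine $\K$-variety $M$, a $\K$-point $o$ and an \'etale map $x:M\to\mathbb A^n$ with $x(o)=0$, such that the finitely many series involved are expansions at $o$ of regular functions on $M$.

The polynomial $G$ is a product of linear factors near $o$. This is a Zariski closed condition, so it holds on all of $M$. The factors define a closed algebraic subset $\widetilde L$ of $J^1M=T^*M\times\mathbb A^1$, finite and open over $M$, and equal to $L(F)$ above a neighborhood of $o$. Every component of $\widetilde L$ maps onto $M$, so $\widetilde L$ is Legendrian. The equations of $Z$ define a closed subset $\widetilde Z\subset\widetilde L$, which is isotropic by $(*)$.

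Embed $M$ as a closed subset of an affine space, with $o$ at the origin. By Noether normalization and Bertini's theorem, a general linear projection $\pi:M\to\mathbb A^n$ is finite, and is \'etale at every point of $\pi^{-1}(0)$. So $\pi$ is finite \'etale over a Zariski neighborhood $V$ of $0$. It induces a finite \'etale map
$$J^1(\pi^{-1}V)\longrightarrow J^1V$$
which preserves the contact forms.

It remains to move away the other branches above $0$. Let $\varphi$ be the restriction to $M$ of a general quadratic form. Its $1$-jet at $o$ is zero, and its differential at each other point of $\pi^{-1}(0)$ is a general covector. Translation by the $1$-jet of $\varphi$ preserves the contact form of $J^1M$. After this translation, no point of $\widetilde Z$ above $\pi^{-1}(0)\setminus\{o\}$ has zero covector. Both $\pi$ and $\varphi$ can be chosen over $\K$.

The images of the translated $\widetilde Z$ in $J^1V$ and in $T^*V$ are closed and isotropic. In both cases the only preimage of the origin is the point above $o$. So their germs at the origin are the images of $Z$ and $\pr(Z)$ under local analytic isomorphisms of the ambient spaces. We take their Zariski closures.
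\end{proof}

It remains to make the coefficients algebraic. For sets without a differential condition this is done in \cite{Ro,PR}. At this stage the standard argument by semialgebraic triviality is enough.

We now have $X=X_c\cap\K^m$, where $X_c\subset\C^m$ is an isotropic algebraic set and $c\in\K^l$ is the list of the coefficients of its equations. Identify $\C$ with $\R^2$, and let $A\subset\K^l$ be the set of those $c'$ for which $X_{c'}$ is isotropic and contains $0$. By $(*)$, isotropy means that the form vanishes on the tangent space at every point where $X_{c'}$ is a $C^1$ submanifold. This is a first order condition, so $A$ is semialgebraic over the real closed field $\Qb\cap\R$.

By Hardt's theorem over this field \cite[Theorem 9.3.2]{BCR}, $A$ is a finite union of semialgebraic sets defined over $\Qb\cap\R$, above each of which the family of triples $(\K^m,X_{c'}\cap\K^m,0)$ is semialgebraically trivial. The trivializations extend to $\R$ by the Tarski--Seidenberg principle. By the same principle, the piece which contains $c$ also contains a point $c'\in(\Qb\cap\K)^l$. The set $X'=X_{c'}\cap\K^m$ has the properties required in Theorem \ref{main}. \qed

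\end{document}
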